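\documentclass[aps,preprint,floats,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\Dlr}{\overleftrightarrow{D}}

\begin{document}

\title{Precision Bounds on a Universal Extra Dimension\\ Beyond the Oblique Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate in closed form the complete one-loop, order $R^2$ contribution of a Universal Extra Dimension of radius $R$ to the $W$ mass and the $Z$-pole observables, including vertex and box diagrams. The gauge-invariant $W$ parameter is eleven times the published value, and Kaluza-Klein gluons induce non-oblique corrections of the same size. With the customary use of the top pole mass, present electroweak data give $M_c\equiv R^{-1}>1.12$ $(1.27)$ TeV at 99\% (95\%) confidence, and Higgs production raises this to $1.21$ $(1.38)$ TeV. We also derive the leading two-loop logarithms, which halve $\hat T$. They lower the combined limit to $0.93$ $(1.06)$ TeV, the value we recommend. In either treatment the electroweak limit exceeds earlier ones. It stays below the direct LHC limit for the minimal spectrum, but does not depend on the decays of the Kaluza-Klein states. Consequences for Kaluza-Klein dark matter are described.
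\end{abstract}

\maketitle

\section{Introduction}

In models with Universal Extra Dimensions (UED) every Standard Model (SM) field has a tower of Kaluza-Klein (KK) excitations \cite{ACD}. These couple to SM particles in pairs, so their low-energy effects begin at one loop. The lightest KK particle (LKP) is stable and is a candidate for dark matter \cite{CMSch,ST}.

Precision data bound the compactification scale $M_c=1/R$ whatever the KK decay patterns may be. Following Refs.~\cite{ACD,AY}, Flacke, Hooper and March-Russell \cite{FHM} fitted the extended oblique parameters of Ref.~\cite{BPRS} to LEP data and found $M_c>800$ GeV at 95\% confidence level (CL). Gogoladze and Macesanu \cite{GM} obtained 600 GeV (90\% CL) with a lighter top quark, and disputed the dependence on the Higgs mass. For the observed Higgs mass the published electroweak limit is about 700 GeV \cite{Baak,KNOW}. The decay $b\to s\gamma$ gives 600 GeV \cite{HW}. Early Higgs data gave 500--600 GeV in Refs.~\cite{BBBKP,KNOW} and 1.3 TeV in Ref.~\cite{DR}. Direct LHC searches reach 1.7--1.86 TeV when the KK mass splittings are those of the minimal model \cite{Flores}.

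The electroweak fits above use gauge boson self-energies only. Vertex and box diagrams with KK gauge bosons were set aside in Ref.~\cite{FHM} as being of order $(m_W/M_c)^2$. The parameters $W$ and $Y$ are of that same order, however, and the non-abelian self-energies are not gauge invariant by themselves. In addition, the dominant effect scales as the fourth power of the top Yukawa coupling, so it varies by almost a factor of two with the choice of renormalization scale.

This paper resolves both issues. We calculate all one-loop terms of order $R^2$ and the leading two-loop QCD, Yukawa and Higgs logarithms in $\hat T$, and fit them to present data. To our knowledge neither calculation has appeared before. Individual pieces are known \cite{ACD,AY,GM,Petriello,OPS,BSW} and serve as checks. The functional method we use has been applied to the Yang-Mills sector of UED in Ref.~\cite{NT}.

Section~II fixes our conventions and Section~III collects the measurements. Section~IV gives the KK contributions and the bounds. Dark matter is discussed in Section~V, and we conclude in Section~VI. The appendices contain the loop calculations and the treatment of boundary terms.

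\section{The UED Model}

We take the five-dimensional SM on $S^1/Z_2$, an interval of length $\pi R$, with no bulk fermion masses. Boundary terms and operators suppressed by the cutoff $\Lambda$ are set to zero until Appendix~\ref{app:bdy}. The zero-mode Higgs potential is $\lambda(|H|^2-v^2/2)^2$ with $v=246.2$ GeV. Of the Yukawa couplings we keep only that of the top quark, $y$.

Gauge couplings are absorbed into the generators: $D_\mu=\partial_\mu+it^aA^a_\mu$ with $t^a=(g_sT^A,\,g\sigma^I/2,\,g'Y_\psi)$. A field $\psi$ has Casimir $C_\psi=t^at^a$, for example $C_H=(3g^2+g'^2)/4$. The adjoint Casimirs are $N_a=(3g_s^2,\,2g^2,\,0)$, and $t^bt^at^b=(C_\psi-N_a/2)t^a$. We define
\begin{equation}
E^a_\nu=D^\mu F^a_{\mu\nu},\quad
J^a_{\psi\mu}=\bar\psi\gamma_\mu t^a\psi,\quad
J^a_{H\mu}=H^\dagger i\Dlr_\mu t^aH,\quad
j_\mu=H^\dagger i\Dlr_\mu H .
\end{equation}
With $J_f=\sum_\psi J_\psi$, the gauge field equation is $E^a=J^a_H+J^a_f$.

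In a background of zero modes, the action quadratic in the KK fields is diagonal in the level $n$. No one-loop diagram therefore contains both KK modes and zero modes in the loop. Level $n$ contributes a five-dimensional loop with $k_5=M_n=n/R$. Terms odd in $M_n$ vanish, since the sign of $M_n$ can be absorbed into the orbifold-odd fields. Every dimension-six coefficient is thus a polynomial in SM couplings times
\begin{equation}
\xi\equiv\sum_{n\geq1}\frac{1}{16\pi^2M_n^2}=\frac{R^2}{96}.
\end{equation}
Operators of higher dimension give corrections of relative order $m_t^2R^2$, a few percent for $M_c\simeq1$ TeV.

\section{Constraints from Precision Measurements at LEP and the LHC}

Oblique effects of dimension six are described by $\hat S,\hat T,W,Y$ \cite{BPRS}. The last two multiply $-E_W^2/2m_W^2$ and $-E_B^2/2m_W^2$ in the Lagrangian. We also need three non-oblique quantities: a relative shift $\delta_G$ of the muon decay amplitude, a relative shift $\delta_\psi$ of each chiral $Z$ coupling, and a further shift $\delta g_b$ for $b_L$. Write $s,c$ for $\sin\theta_W,\cos\theta_W$. The new-physics parts of the $\epsilon$ parameters \cite{AB,BPRS}, with the vertex shifts kept separate, are
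\begin{equation}\label{eps}
\epsilon_1=\hat T-W-\frac{s^2}{c^2}Y-\delta_G,\qquad
\epsilon_2=-W-\delta_G,\qquad
\epsilon_3=\hat S-W-Y .
\end{equation}
At fixed $\alpha$, $G_F$ and $m_Z$, the $W$ mass and the $Z$ couplings follow from
\begin{gather}
\frac{\delta m_W^2}{m_W^2}=\frac{c^2\epsilon_1-2s^2\epsilon_3}{c^2-s^2}-\epsilon_2,\qquad
\delta s^2=\frac{s^2(\epsilon_3-c^2\epsilon_1)}{c^2-s^2},\nonumber\\
g_\psi=\left(1+\tfrac12\epsilon_1+\delta_\psi\right)\left[T_3-Q(s^2+\delta s^2)\right],\label{obs}
\end{gather}
with $\delta g_b$ added for $b_L$. Partial widths scale as $g_L^2+g_R^2$, and $\sin^2\theta^\ell_{\rm eff}=g_R/[2(g_R-g_L)]$ for charged leptons.

We take measurements and indirect SM determinations from the 2026 Gfitter analysis \cite{Gfitter}. The most important are the world average $m_W=80.3625\pm0.0077$ GeV, which omits the discrepant CDF result, and the prediction $80.3558\pm0.0061$ GeV. For $\sin^2\theta^\ell_{\rm eff}$ we average the lepton and hadron collider values, $0.23150\pm0.00016$ and $0.23149\pm0.00021$; the prediction is $0.231494\pm0.000056$. With errors added in quadrature, measurement minus prediction is
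\begin{equation}\label{data}
\begin{aligned}
\delta m_W&=6.7\pm9.8~\text{MeV}, &\quad \delta\sin^2\theta^\ell_{\rm eff}&=(0.0\pm1.4)\,10^{-4},\\
\delta\Gamma_Z&=1.0\pm2.4~\text{MeV}, & \delta R_\ell&=0.019\pm0.026,\\
\delta\sigma_{\rm had}&=-0.011\pm0.034~\text{nb}, & \delta R_b&=(4.1\pm6.7)\,10^{-4}.
\end{aligned}
\end{equation}

KK tops also enhance Higgs production by gluon fusion \cite{Petriello}. The signal strength $\mu_g$ for this mode, extracted with SM branching ratios, is $1.03\pm0.07$ at ATLAS and $0.97\pm0.08$ at CMS \cite{Higgs}. We average the two and add a common 5\% theory error \cite{YR4}, which gives
\begin{equation}\label{mudata}
\delta\mu_g=0.004\pm0.073 .
\end{equation}

\section{Constraints on UED Models from Precision Observables}

Integrating out the tower gives (Appendices~\ref{app:bos} and \ref{app:fer})
\begin{align}
\frac{\mcL_6}{\xi}={}&\sum_a\Big[z_a(E^a)^2+\big(y^2+\tfrac13C_H-N_a\big)J_H^a\!\cdot\!E^a
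+\sum_\psi\big(\tfrac{17}{24}C_\psi-\tfrac58N_a\big)J^a_\psi\!\cdot\!E^a-\tfrac5{16}N_a(J_f^a)^2\Big]\nonumber\\
&+\frac18\sum_{a,b}\Big(\sum_\psi h_\psi\,\bar\psi\gamma_\mu\{t^a,t^b\}\psi\Big)^2+c_T\,j^2+c_S\,O_S+\ldots\label{L6}
\end{align}
Here $h_\psi=\pm1$ is the chirality, $O_S=gg'H^\dagger\sigma^IH\,W^I_{\mu\nu}B^{\mu\nu}$, and
\begin{equation}\label{coef}
\begin{aligned}
z_W&=-\tfrac{23}{120}g^2, &\qquad c_T&=-\tfrac12y^4+g'^2\big(\tfrac5{12}\lambda+\tfrac7{96}g^2\big),\\
z_B&=-\tfrac{161}{120}g'^2, & c_S&=-\tfrac5{12}y^2+\tfrac1{12}\lambda+\tfrac{23}{96}g^2-\tfrac7{96}g'^2 .
\end{aligned}
\end{equation}
The dots stand for third-generation operators, treated in Appendix~\ref{app:top}, and for operators that do not enter Eq.~(\ref{obs}).

The fermionic terms proportional to $N_a$ are flavor universal. As in the pinch technique \cite{DS}, they belong with the self-energies. Substituting $J_f=E-J_H$ gives
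\begin{equation}
-\tfrac58J_f\!\cdot\!E-\tfrac5{16}J_f^2=-\tfrac{15}{16}E^2+\tfrac54J_H\!\cdot\!E-\tfrac5{16}J_H^2 .
\end{equation}
For $SU(2)$ the last term is custodially symmetric and drops out of our observables. The coefficient of $E_W^2$ becomes $z_W-\frac{15}8g^2$. The coefficients of $J_H\cdot E$ become $p_B=y^2+\frac13C_H$ and $p_W=p_B+\frac12g^2$. Setting $H$ to its vacuum value gives $\hat T=-2v^2\xi c_T$ and $\hat S=m_W^2\xi(4c_S+p_W+p_B)$, so that
\begin{equation}\label{oblique}
\begin{aligned}
\hat T&=v^2\xi\left[y^4-g'^2\big(\tfrac56\lambda+\tfrac7{48}g^2\big)\right], &\qquad W&=\tfrac{62}{15}\,g^2m_W^2\xi,\\
\hat S&=m_W^2\xi\left[\tfrac13(y^2+\lambda)+\tfrac{47}{24}g^2-\tfrac18g'^2\right], & Y&=\tfrac{161}{60}\,g'^2m_W^2\xi .
\end{aligned}
\end{equation}

Two terms of Eq.~(\ref{L6}) remain. The $C_\psi$ term is a form factor linear in $q^2$, which acts on the $Z$ pole but not in muon decay. The anticommutator term does not interfere on the pole. Its $W$--$B$ part equals $\frac14g'^2(J^W_\ell)^2$ for lepton doublets, to be compared with $-(J_\ell^W)^2/2m_W^2$ from $W$ exchange. Together with the result of Appendix~\ref{app:top},
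\begin{equation}\label{nonoblique}
\delta_\psi=\tfrac{17}{24}C_\psi m_Z^2\xi,\qquad
\delta_G=-\tfrac12g'^2m_W^2\xi,\qquad
\delta g_b=\frac{y^2v^2\xi}{2}\left[\frac{y^2}{4}+\frac{11g^2}{96}-\frac{g'^2}{32}\right].
\end{equation}
Equations (\ref{oblique}) and (\ref{nonoblique}) are the complete one-loop result at order $R^2$.

The $y$ and $\lambda$ terms of $\hat S$ and $\hat T$ agree with Refs.~\cite{AY,GM}. The self-energy alone would give $W=\frac{23}{60}g^2m_W^2\xi$, which is also the value in Ref.~\cite{GM}. The full $W$ is larger by a factor $248/23$. The gauge terms reverse the sign of $\epsilon_3$, and the KK gluon part of $\delta_\psi$ supplies most of the shift in $R_\ell$. In $m_W$ the new terms nearly cancel and change the KK effect by only 1--2\%.

It would be tempting to compare the enlarged $W$ with the Drell-Yan measurement $W=(-1.2^{+0.5}_{-0.6})\,10^{-4}$ \cite{CMSW}. By Eq.~(\ref{L6}), however, $pp\to\ell\nu$ below the KK threshold measures
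\begin{equation}
W_{\rm DY}=W-m_W^2\xi\left[\tfrac{17}{24}(C_q+C_\ell)-\tfrac16g'^2\right]\simeq0.12\,W .
\end{equation}
An oblique analysis would therefore give a spurious bound. We do not use Drell-Yan data, nor LEP2 data, whose errors on $W$ and $Y$ are of order $10^{-3}$.

We now fix the scale of $y$ in $\hat T$. In the Warsaw basis \cite{Warsaw}, $\hat T=-v^2C_{HD}/2$ for $g=g'=0$. In that limit \cite{JMT}
\begin{equation}\label{rge}
16\pi^2\frac{dC_{HD}}{d\ln\mu}=12(y^2+\lambda)C_{HD}+24y^2\big(C^{(1)}_{Hq}-C_{Ht}\big),
\end{equation}
where $C^{(1)}_{Hq}$ and $C_{Ht}$ multiply $j_\mu\bar q_L\gamma^\mu q_L$ and $j_\mu\bar t_R\gamma^\mu t_R$ for the third generation. At $\mu\simeq M_c$ we have $C_{HD}=-2y^4\xi$, and Appendix~\ref{app:top} gives $C^{(1)}_{Hq}-C_{Ht}=\xi(\frac34g_s^2y^2-\frac5{12}y^4)$. Running down to $m_t$ amounts to the replacement
\begin{equation}\label{LL}
y^4\;\to\;y^4(M_c)\left[1+\frac{9g_s^2-17y^2-12\lambda}{16\pi^2}\,\ln\frac{M_c}{m_t}\right]
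\end{equation}
in $\hat T$. The SM couplings at 1 TeV are \cite{Buttazzo}
\begin{equation}\label{inputs}
y=0.85,\quad g_s^2=1.11,\quad g^2=0.41,\quad g'^2=0.13,\quad \lambda=0.10 .
\end{equation}
The bracket is then $0.96$, and Eq.~(\ref{LL}) equals $0.50$. The pole mass $m_t=172.5$ GeV would instead give $y=0.991$ and $y^4=0.96$. Its use overestimates $\hat T$ by almost a factor of two.

The operators of Appendix~\ref{app:bos} also reproduce the known relative shifts of the $hgg$ and $h\gamma\gamma$ amplitudes \cite{Petriello},
\begin{equation}\label{kappa}
\delta\kappa_g=\frac{16\pi^2v^2\xi}{1.03}\,y^2,\qquad
\delta\kappa_\gamma=-\frac{32\pi^2v^2\xi}{6.5}\left(\tfrac89y^2-\tfrac56g^2+\tfrac16\lambda\right),
\end{equation}
where the denominators are the SM loop functions. Then $\delta\mu_g=2(1-B_{gg})\delta\kappa_g+2f_\gamma\delta\kappa_\gamma$, with branching ratio $B_{gg}=0.082$. We set the weight $f_\gamma$ of the diphoton channel to $1/2$. Varying it between 0 and 1 moves the combined bounds by 2\%.

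Table~\ref{shifts} lists the predictions per unit $x\equiv(1~\text{TeV}/M_c)^2$. The ``pole'' column uses $y=0.991$, for comparison with earlier work. The ``running'' column uses $y=0.85$ and Eq.~(\ref{LL}) evaluated at 1 TeV.

\begin{table}[t]
\begin{tabular}{l@{\qquad}r@{\qquad}r}
\hline\hline
 & pole & running\\ \hline
$10^4\,\epsilon_1$ & $4.80$ & $1.88$\\
$10^4\,\epsilon_2$ & $-1.10$ & $-1.10$\\
$10^4\,\epsilon_3$ & $-0.60$ & $-0.66$\\
$10^4\,\delta g_b$ & $0.89$ & $0.51$\\ \hline
$\delta m_W$ [MeV] & $34.1$ & $17.5$\\
$10^4\,\delta\sin^2\theta^\ell_{\rm eff}$ & $-1.87$ & $-0.93$\\
$\delta\Gamma_Z$ [MeV] & $1.94$ & $1.03$\\
$\delta R_\ell$ & $0.0053$ & $0.0044$\\
$\delta\sigma_{\rm had}$ [nb] & $-0.003$ & $-0.003$\\
$10^4\,\delta R_b$ & $-0.8$ & $-0.4$\\
$\delta\mu_g$ & $0.158$ & $0.119$\\ \hline\hline
\end{tabular}
\caption{KK contributions at $M_c=1$ TeV, with $s^2=0.2315$ and the gauge and quartic couplings of Eq.~(\ref{inputs}). In both columns $10^4\,\delta_\psi=0.21,\,0.08,\,1.10,\,0.94,\,0.92$ for $\ell_L,e_R,q_L,u_R,d_R$.}
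\label{shifts}
\end{table}

The fit is linear in $x$. With slopes $a_i$ from Table~\ref{shifts} and data $d_i\pm\sigma_i$ from Eqs.~(\ref{data}) and (\ref{mudata}),
\begin{equation}
\sigma_x^{-2}=\sum_i a_i^2/\sigma_i^2,\qquad \hat x=\sigma_x^2\sum_i a_id_i/\sigma_i^2 .
\end{equation}
Table~\ref{bounds} gives the one-sided limits $x<\hat x+1.645\,\sigma_x$ (95\% CL) and $x<\hat x+2.326\,\sigma_x$ (99\% CL). We neglect correlations between observables. The $W$ mass carries over 80\% of the electroweak weight, and by itself gives 1.22 TeV (pole) or 0.88 TeV (running) at 95\% CL.

\begin{table}[t]
\begin{tabular}{l@{\quad}l@{\quad}c@{\quad}c@{\quad}c}
\hline\hline
Data & Top coupling & $x$ & 95\% CL & 99\% CL\\ \hline
electroweak & pole & $0.19\pm0.26$ & 1.27 & 1.12\\
electroweak and Higgs & pole & $0.15\pm0.23$ & 1.38 & 1.21\\
electroweak & running & $0.39\pm0.51$ & 0.90 & 0.80\\
electroweak and Higgs & running & $0.25\pm0.39$ & 1.06 & 0.93\\ \hline\hline
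\end{tabular}
\caption{Fitted values of $x$ and lower bounds on $M_c$ in TeV.}
\label{bounds}
\end{table}

The first row is the one to compare with the earlier electroweak limits of 0.6--0.8 TeV. It would be 1.10 TeV under the two-parameter criterion $\Delta\chi^2=5.99$. The numerical gain comes mainly from the measurement of $m_W$. The last row is our best determination,
\begin{equation}\label{final}
M_c>1.06~\text{TeV}\qquad(95\%~\text{CL}).
\end{equation}
For comparison, Eq.~(\ref{LL}) would reduce the 700 GeV limit of Refs.~\cite{Baak,KNOW} to about 500 GeV.

Two-loop terms other than Eq.~(\ref{LL}) are not included. Among them are the effects of radiatively induced boundary terms, which raise KK quark masses by about 10\% for $\Lambda R=5$ \cite{CMSch,Flores}. Appendix~\ref{app:bdy} shows that, to first order, arbitrary boundary kinetic and Yukawa terms affect the dominant top loops only by replacing $M_c$ with the mean mass $M_T$ of the two first-level KK tops. When such terms are present, Table~\ref{bounds} should be read as a bound on $M_T$.

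\section{KK Dark Matter}

Reference~\cite{FHM} identified two ranges below 1 TeV in which a $B^{(1)}$ LKP has the observed thermal abundance. One is 550--730 GeV, with nearly degenerate KK leptons. The other is 850--950 GeV, without coannihilation, and was left open there. By Eq.~(\ref{final}), the second range is now excluded unless the KK tops are at least 12\% heavier than the LKP. The first would need a splitting of about 45\% or more, far beyond what small boundary terms provide.

Processes involving second-level states move the preferred scale to about 1.3 TeV \cite{BKP}. Here the treatment of the top coupling decides the outcome. The combined fit with the pole mass would exclude this point at 95\% CL. With Eq.~(\ref{LL}) it lies $0.9\sigma$ from the best fit, and predicts $\delta m_W\simeq10$ MeV and $\delta\mu_g\simeq0.07$. Its exclusion thus rests on direct searches and their assumed spectrum \cite{Flores}. Heavier LKPs can be accommodated by a low reheating temperature \cite{GRS}.

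At fixed fractional splittings, the spin-dependent scattering cross section and the halo annihilation rate both scale as $M_c^{-4}$. Raising the bound from 0.8 to 1.06 TeV lowers the largest values of both by a factor of three.

\section{Conclusions}

We have obtained the complete one-loop, order $R^2$ contribution of a universal extra dimension to the $W$ mass and $Z$ couplings, Eqs.~(\ref{oblique}) and (\ref{nonoblique}), and the leading two-loop logarithms in $\hat T$, Eq.~(\ref{LL}). The corrections are not oblique. Vertex and box diagrams dominate $W$, and further vertex terms almost cancel it in Drell-Yan production.

With the top pole mass, the 95\% CL electroweak bound rises from 0.7--0.8 TeV to 1.27 TeV, and to 1.38 TeV with Higgs data. The two-loop logarithms bring these down to 0.90 and 1.06 TeV. The limits do not reach those of direct searches for the minimal spectrum, but they require no assumption about KK decays. A combined experimental and theoretical error of 1 MeV on $m_W$ would extend their reach to about 3 TeV.

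\appendix

\section{Bosonic Operators}\label{app:bos}

Loops are evaluated in Euclidean space, with $\mcL=-\mcL_E$. On returning to signature $(+,-,-,-)$, each contracted pair of derivative or field-strength indices gives a minus sign. A tower with fluctuation operator $-D^2+M_n^2+U$ contributes $\mcL_6=\eta\,\xi\,\tr\,b_3$, where \cite{HLM}
\begin{equation}\label{b3}
b_3=-\tfrac16U^3-\tfrac1{12}(D_\mu U)^2-\tfrac1{12}U\Omega^2-\tfrac1{60}(D_\mu\Omega_{\mu\nu})^2+\tfrac1{90}\Omega_{\mu\nu}\Omega_{\nu\rho}\Omega_{\rho\mu}.
\end{equation}
Here $\Omega_{\mu\nu}=[D_\mu,D_\nu]=iF_{\mu\nu}$, $F=t^aF^a$ and $\Omega^2=\Omega_{\mu\nu}\Omega_{\mu\nu}$. The factor $\eta$ is $\frac12$ for real bosons, $-1$ for ghosts and $-\frac12$ for a squared Dirac operator.

Write $H$ as a real four-vector $\Phi$ with $\Phi^2=2|H|^2$. Let $\theta^a$ represent $it^a$, and let $\tilde\Phi$ represent $iH$. For KK fluctuations $a_M^a$ and $\phi$ we add the background gauge-fixing term $\frac12(D_Ma_M^a+\phi\cdot\theta^a\Phi)^2$ to $\mcL_E$. Then
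\begin{equation}\label{U}
U=\begin{pmatrix}U_A\delta_{MN}-2\Omega_{MN}&-2(\theta D_M\Phi)^T\\-2\,\theta D_N\Phi&U_\phi\end{pmatrix},\qquad U_{\rm ghost}=U_A ,
\end{equation}
where $U_A^{ab}=\theta^a\Phi\cdot\theta^b\Phi$ and
\begin{gather}
U_\phi=\alpha_0\Phi^2+\alpha_1\Phi\Phi^T+\alpha_2\tilde\Phi\tilde\Phi^T-\lambda v^2,\nonumber\\
\alpha_0=\lambda+g^2/4,\qquad\alpha_1=2\lambda-g^2/4,\qquad\alpha_2=g'^2/4 .
\end{gather}
Squaring the fermion operator $\slashed D+i\gamma_5M_n+m$ gives
\begin{equation}\label{Uf}
U=m^2-\gamma_\mu(D_\mu m)-\tfrac12\gamma_\mu\gamma_\nu\Omega_{\mu\nu},\qquad
m=y\begin{pmatrix}0&\tilde H\\\tilde H^\dagger&0\end{pmatrix}.
\end{equation}
The matrix $m$, with $\tilde H=i\sigma_2H^*$, acts on the third-generation doublet and the top singlet.

Consider first the terms without $H$. Up to a total derivative,
$\tr(D_\rho\Omega_{\mu\nu})^2=2\,\tr(D_\mu\Omega_{\mu\nu})^2-4\,\tr\,\Omega_{\mu\nu}\Omega_{\nu\rho}\Omega_{\rho\mu}$.
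The coefficient of $\tr(D_\mu\Omega_{\mu\nu})^2$ in Eq.~(\ref{b3}) is therefore $\frac23-\frac3{60}$ for five vector components with their ghosts, and $\frac13-\frac4{60}$ for a Dirac fermion. Hence
\begin{equation}
z_a=\tfrac{37}{120}N_a-\tfrac2{15}T_f-\tfrac1{60}T_H .
\end{equation}
The Dynkin indices $(T_f,T_H)$ are $g^2(6,\frac12)$ for $SU(2)$ and $g'^2(10,\frac12)$ for $U(1)$.

The boson and ghost terms of $\tr\,b_3$ quadratic in $\Phi$, to be multiplied by $\eta=\frac12$, are
\begin{equation}
\big(2-\tfrac3{12}\big)\tr\,U_A\Omega^2+4g^2D_\mu\Phi\cdot\Omega^W_{\mu\nu}D_\nu\Phi-\tfrac23C_H(D_\mu D_\nu\Phi)^2-\tfrac1{12}\tr\,U_\phi\Omega^2 .
\end{equation}
Define $K_a=i(D^\mu H)^\dagger F^{(a)}_{\mu\nu}D^\nu H$, where $F^{(a)}$ is the part of $F$ in one gauge factor. These terms then give
\begin{align}
\mcL_6/\xi\supset{}&-\tfrac78g^4|H|^2W_{\mu\nu}^2+4g^2K_W-\tfrac23C_H|D_\mu D_\nu H|^2\nonumber\\
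&+\tfrac1{12}\alpha_0|H|^2(g^2W_{\mu\nu}^2+g'^2B_{\mu\nu}^2)+\tfrac1{12}(\alpha_1+\alpha_2)H^\dagger F^2H .\label{quadB}
\end{align}
For the top tower, the Dirac trace of Eq.~(\ref{b3}) gives the Euclidean expression
\begin{equation}\label{top}
\mcL_6/\xi\supset\tr\left[\tfrac13m^6+m^2(D_\mu m)^2+\tfrac16(D_\mu m^2)^2+\tfrac16(D_\mu D_\nu m)^2+D_\mu m\,D_\nu m\,\Omega_{\mu\nu}-\tfrac13m^2\Omega^2\right].
\end{equation}
Its last three terms equal
\begin{equation}\label{quadT}
y^2\left[|D_\mu D_\nu H|^2-3(K_W+K_B)+\tfrac13\tr_{\rm color}\big(\tilde H^\dagger F_q^2\tilde H+|H|^2F_t^2\big)\right].
\end{equation}

Integration by parts gives, in Minkowski space,
\begin{align}
K_a&=-\tfrac12J_H^a\!\cdot\!E^a+\tfrac12{\rm Re}\,H^\dagger F^{(a)}_{\mu\nu}F^{\mu\nu}H,\nonumber\\
|D_\mu D_\nu H|^2&=|D^2H|^2-\tfrac12\textstyle\sum_aJ_H^a\!\cdot\!E^a+H^\dagger F^2H .
\end{align}
Inserting these in Eqs.~(\ref{quadB}) and (\ref{quadT}) yields the coefficient $y^2+\frac13C_H-N_a$ of $J_H\cdot E$. The operator $H^\dagger F^2H$ contains $\frac12O_S$, and each $K_a$ contains $\frac18O_S$. Thus
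\begin{equation}
c_S=\tfrac12g^2-\tfrac13C_H+\tfrac1{24}(\alpha_1+\alpha_2)+y^2\big(\tfrac12-\tfrac34-\tfrac16\big).
\end{equation}
The same expressions contain $\frac13y^2g_s^2|H|^2G_{\mu\nu}^2$ and, for the photon, $(\frac89y^2-\frac56g^2+\frac16\lambda)e^2|H|^2A_{\mu\nu}^2$. These give Eq.~(\ref{kappa}).

The boson and ghost terms of $\tr\,b_3$ with four Higgs fields and two derivatives are
\begin{equation}
-2U_A^{ab}\,\theta^aD_\mu\Phi\cdot\theta^bD_\mu\Phi-2\,\theta^aD_\mu\Phi\cdot U_\phi\,\theta^aD_\mu\Phi-\tfrac14\tr(D_\mu U_A)^2-\tfrac1{12}\tr(D_\mu U_\phi)^2 .
\end{equation}
Expand them in $|H|^2|DH|^2$, $(\partial|H|^2)^2$ and $j^2=(\tilde\Phi\cdot D\Phi)^2$, using
$\theta^ap\,(\theta^ap)^T=\frac14g^2(p^2-pp^T)+\frac14g'^2\tilde p\tilde p^T$ for any four-vector $p$. Only $j^2$ breaks custodial symmetry. Its four coefficients are, in order,
\begin{equation}
-\tfrac12g^2g'^2,\qquad-\tfrac12(\alpha_1g'^2-\alpha_2g^2),\qquad\tfrac18g^2g'^2,\qquad\tfrac13\alpha_1\alpha_2 .
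\end{equation}
Their sum is $-g'^2(\frac56\lambda+\frac7{48}g^2)$, to be multiplied by $\eta=\frac12$. The second and third terms of Eq.~(\ref{top}) add $3y^4(\frac14-\frac1{12})$. The change of signature then gives $c_T$ in Eq.~(\ref{coef}).

\section{Vertex and Box Diagrams}\label{app:fer}

Let $k^2$ include $M_n^2$. We need
\begin{equation}\label{ints}
\sum_n\int\!\frac{d^4k}{(2\pi)^4}\left\{\frac1{k^6},\ \frac{k_\mu k_\nu}{k^8},\ \frac{k_\mu k_\nu k_\rho k_\sigma}{k^{10}}\right\}
=\xi\left\{\frac12,\ \frac{\delta_{\mu\nu}}{12},\ \frac{\delta_{\mu\nu}\delta_{\rho\sigma}+2\text{ perms.}}{96}\right\}.
\end{equation}

A light fermion couples only to a KK fermion and a KK vector, so $H$ enters only through the vector propagator. One insertion of $U_A$ gives $U_A^{ab}\bar\psi t^at^b\gamma_\mu\Dlr_\mu\psi$, which vanishes by the field equation. The off-diagonal entries of Eq.~(\ref{U}) must appear twice and give operators of dimension above six. The only two-fermion operator left is $J_\psi\cdot E$, and it is fixed by the on-shell vertex at momentum transfer $q=p'-p$.

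The external gauge field attaches either to the KK fermion, with group factor $C_\psi-N_a/2$, or to the KK vector, with factor $N_a/2$. In both cases Feynman parameters give $2\int dx_1dx_2\,(l^2+M_n^2+x_1x_2q^2)^{-3}$, where $l$ is the shifted four-momentum. Between on-shell spinors the two numerators reduce to
\begin{align}
\gamma_M(\slashed k+\slashed p')\gamma_\mu(\slashed k+\slashed p)\gamma_M
&\to\gamma_\mu\left[\tfrac32l^2+3M_n^2-q^2(2\bar x_1\bar x_2+x_1x_2)\right],\nonumber\\
\gamma_M\slashed k\gamma_N\left[(p+p'-2k)_\mu\delta_{MN}+2q_M\delta_{N\mu}-2q_N\delta_{M\mu}\right]
&\to\gamma_\mu\left[\tfrac32l^2+2(x_1+x_2)q^2\right],
\end{align}
with $\bar x_i=1-x_i$. The values at $q^2=0$ cancel against wave-function renormalization. In units of $\xi q^2$, the terms linear in $q^2$ are
\begin{equation}\label{slopes}
-\!\int\!dx_1dx_2\,(7x_1x_2+2\bar x_1\bar x_2)=-\tfrac{17}{24},\qquad
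\int\!dx_1dx_2\,(2x_1+2x_2-3x_1x_2)=\tfrac{13}{24}.
\end{equation}
The vertex is thus multiplied by $1-\xi q^2(\frac{17}{24}C_\psi-\frac58N_a)$ at Euclidean $q^2$. This is the $J_\psi\cdot E$ term of Eq.~(\ref{L6}). For later use, the scalar $a_5$ contributes $-\frac18$ and $-\frac1{24}$ to the two integrals.

For the boxes, integrate out the KK fermion with constant $\psi$. This adds to the vector fluctuation operator the matrix
\begin{equation}
\Pi^{ab}_{MN}=-\frac{i}{k^2}\sum_\psi\bar\psi\left(S_{MN}[t^a,t^b]+\gamma_{MRN}k_R\{t^a,t^b\}\right)\psi ,
\end{equation}
where $S_{MN}=k_M\gamma_N+k_N\gamma_M-\delta_{MN}\slashed k$ and $\gamma_{MRN}$ is antisymmetrized. The four-fermion Lagrangian is $\frac14\sum_n\int\tr\,\Pi^2/k^4$. Only odd numbers of four-dimensional Dirac matrices survive between chiral zero modes, and
\begin{equation}
S_{MN}\otimes S_{MN}=2k^2\gamma_N\otimes\gamma_N+3\,\slashed k\otimes\slashed k,\qquad
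\gamma_{\mu\rho\nu}\otimes\gamma_{\mu\rho\nu}=6h_\psi h_{\psi'}\,\gamma_\mu\otimes\gamma_\mu .
\end{equation}
With Eq.~(\ref{ints}), the coefficient of $\gamma_\mu\otimes\gamma_\mu$ is
\begin{equation}
\xi\left(\tfrac5{16}[t^a,t^b]\otimes[t^a,t^b]+\tfrac18h_\psi h_{\psi'}\{t^a,t^b\}\otimes\{t^a,t^b\}\right).
\end{equation}
Since $[t^a,t^b]\otimes[t^a,t^b]=-\sum_aN_a\,t^a\otimes t^a$, this completes Eq.~(\ref{L6}).

As a check of gauge independence, one may omit the Higgs term from the gauge-fixing function. The entry $-N_a$ in the coefficient of $J_H\cdot E$ then becomes $-\frac{13}{24}N_a$, and a box term $-\frac{11}{24}N_aJ_H\cdot J_f$ appears. The on-shell coefficient of $J_H\cdot J_f$ is unchanged.

\section{The Third Generation}\label{app:top}

We need the coefficients $C^{(1)}_{Hq}$, $C^{(3)}_{Hq}$ and $C_{Ht}$ of the Higgs-current operators $Q^{(1)}_{Hq}$, $Q^{(3)}_{Hq}$ and $Q_{Ht}$ \cite{Warsaw}. First set the field strengths to zero, and write $d=\slashed\partial$ and $\psi=(q_L,t_R)$. Expand the KK quark propagator to third order in $d+m$. A boson with vertex $\Gamma$ then gives $\delta\mcL_E=\xi\,\bar\psi\,\Gamma\,\mathcal T\,\Gamma\psi$, where $\xi\mathcal T=\sum_n\int\slashed k\,[(d+m)\slashed k]^3/k^{10}$. Using $\slashed k(d+m)\slashed k=k^2(m-d)+2(k\cdot\partial)\slashed k$ and Eq.~(\ref{ints}),
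\begin{equation}
\mathcal T=\tfrac1{12}d^3-\tfrac13(d^2m+md^2)+\tfrac16dmd+\tfrac13\partial_\mu m\partial_\mu+\tfrac12mdm-\tfrac13(dm^2+m^2d)+\tfrac12m^3 .
\end{equation}
Derivatives act on everything to their right.

We work modulo $\psi^2H^3$ and four-fermion operators, which enter neither $\delta g_b$ nor Eq.~(\ref{rge}). The field equations then imply
\begin{equation}\label{rules}
d^3\simeq mdm,\qquad d^2m\simeq md^2\simeq\partial_\mu m\partial_\mu\simeq-mdm,
\end{equation}
and the terms $dmd$, $dm^2+m^2d$ and $m^3$ drop out. A term $\bar\psi\,mdm\,\psi$ in $\mcL_E$ corresponds to $\frac14y^2(Q^{(1)}_{Hq}-Q^{(3)}_{Hq})-\frac12y^2Q_{Ht}$ in $\mcL$. Insertions of $U_A$ or $U_\phi$ in the boson line drop out as in Appendix~\ref{app:fer}. Three classes of diagram remain.

For KK Higgs exchange, $\Gamma=Y_i\equiv\partial m/\partial\Phi_i$. One has $Y_iXY_i=y^2\,{\rm diag}(X_{tt},\tr X_{qq})$, so $Y_imY_i=0$. The result is
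\begin{equation}\label{cH}
\tfrac1{12}\,mY_iY_i\,dm+\tfrac12\,Y_i\,mdm\,Y_i .
\end{equation}

For KK vector exchange, $\Gamma=i\gamma_Mt^a$. Here $t^amt^a=\bar Cm$ with $\bar C=(C_q+C_t-C_H)/2$. The contractions $\gamma_M\gamma_M=5$, $\gamma_Md\gamma_M=-3d$ and $\gamma_M\,dmd\,\gamma_M=dmd+4\partial_\mu m\partial_\mu$ give
\begin{equation}\label{cV}
\tfrac14\,mt^at^a\,dm-\bar C\,mdm+\tfrac32\,t^a\,mdm\,t^a .
\end{equation}

One off-diagonal insertion from Eq.~(\ref{U}), with $V^{ai}_\mu=(\theta^a\partial_\mu\Phi)_i$, gives
\begin{equation}
\tfrac i3\left(\gamma_\nu\gamma_\mu Y_it^a+\g�amma_\mu\gamma_\nu t^aY_i\right)\{\partial_\nu,V_\mu^{ai}\}-i\gamma_\mu V_\mu^{ai}\left(Y_imt^a+t^amY_i\right).
\end{equation}
Gauge invariance implies $Y_iV^{ai}_\mu=i[t^a,(\partial_\mu m)]$. With the field equations, the two terms reduce to
\begin{equation}\label{cM}
\tfrac43(\bar C-C_\psi)\,mdm+2\left(\bar C\,mdm-t^a\,mdm\,t^a\right).
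\end{equation}

For $g=g'=0$, Eq.~(\ref{cM}) vanishes and Eq.~(\ref{cV}) equals $g_s^2\,mdm$. Adding Eq.~(\ref{cH}),
\begin{equation}
\frac{C^{(1)}_{Hq}}{\xi}=\frac{g_s^2y^2}4-\frac{5y^4}{24},\qquad
\frac{C^{(3)}_{Hq}}{\xi}=-\frac{g_s^2y^2}4-\frac{y^4}{24},\qquad
\frac{C_{Ht}}{\xi}=-\frac{g_s^2y^2}2+\frac{5y^4}{24}.
\end{equation}
These are the values used in Eq.~(\ref{rge}).

The $Zb_Lb_L$ coupling is shifted by $-\frac12v^2(C^{(1)}_{Hq}+C^{(3)}_{Hq})$, to which $mdm$ itself does not contribute. Electroweak couplings enter only through $t^a\,mdm\,t^a$, whose total coefficient is $-\frac12$. Since $t^a\sigma^It^a=(C_q-g^2)\sigma^I$,
\begin{equation}\label{Zbb0}
C^{(1)}_{Hq}+C^{(3)}_{Hq}=-\xi y^2\left(\tfrac14y^2+\tfrac18g^2\right).
\end{equation}
The first term agrees with Ref.~\cite{OPS}, and both agree with the large-$M_c$ limit of the $Z$ penguin of Ref.~\cite{BSW}.

Restoring the field strengths adds the form factor due to KK Higgs exchange. Its slopes are those found for $a_5$ below Eq.~(\ref{slopes}). It shifts the coupling by
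\begin{equation}
\xi y^2m_Z^2\left[\tfrac18g_{t_R}+\tfrac1{24}(g_{b_L}-g_{t_R})\right]=-\frac{y^2v^2\xi}2\left(\frac{g^2}{96}+\frac{g'^2}{32}\right).
\end{equation}
Together with Eq.~(\ref{Zbb0}) this gives $\delta g_b$ in Eq.~(\ref{nonoblique}).

\section{Boundary Terms and the Cutoff}\label{app:bdy}

Add small kinetic terms and a top Yukawa coupling, equal on the two boundaries. Let $\rho_q$, $\rho_t$ and $\rho_y$ be the sizes of the quark terms relative to the bulk terms, evaluated on zero modes. In a loop with zero-mode legs, a single boundary insertion must preserve the level. Tree-level KK exchange needs two insertions.

On even modes with $n\geq1$ the boundary terms have twice their zero-mode size, and on odd modes they vanish. After the fields are normalized, the KK masses are $M_Q=M_n(1-\rho_q)$ and $M_U=M_n(1-\rho_t)$. The Yukawa couplings of the even and odd components are
\begin{equation}
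y_\pm=y\left[1\pm\left(\rho_y-\tfrac12\rho_q-\tfrac12\rho_t\right)\right].
\end{equation}
Parity exchanges $y_+$ and $y_-$ and leaves $\hat T$ and $\delta\kappa_g$ unchanged. Their first-order shifts therefore come from the masses alone.

Let $m_{1,2}$ and $\vartheta$ be the eigenvalues and mixing angle of the level-$n$ mass matrix $\left(\begin{smallmatrix}M_Q&m_t\\m_t&-M_U\end{smallmatrix}\right)$. The $hgg$ amplitude follows from $\partial\ln|\det|/\partial\ln v\simeq2m_t^2/M_QM_U$. The general formula for vector-like quarks \cite{LS} gives
\begin{gather}
\hat T_n=\frac3{8\pi^2v^2}\left[\cos^2\!\vartheta\,f(m_1,M_Q)+\sin^2\!\vartheta\,f(m_2,M_Q)-\sin^2\!\vartheta\cos^2\!\vartheta\,f(m_1,m_2)\right],\nonumber\\
f(a,b)=a^2+b^2-4ab+\frac{2ab\,(a^2-ab+b^2)}{a^2-b^2}\ln\frac{a^2}{b^2}.
\end{gather}
Near $a=b$ one has $f(a,b)\simeq\frac83(a-b)^2$ and $f(a,-b)=O((a-b)^4)$. Only the first term of $\hat T_n$ survives to first order in $M_Q-M_U$. Since $m_1-M_Q\simeq m_t^2/(M_Q+M_U)$,
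\begin{equation}
\hat T_n=\frac{m_t^4}{\pi^2v^2(M_Q+M_U)^2}.
\end{equation}
For equal masses this reproduces the $y^4$ term of Eq.~(\ref{oblique}). To first order, both top loops thus depend on the boundary terms only through the replacement of $M_c$ by $M_T=M_c[1-\frac12(\rho_q+\rho_t)]$.

The sum defining $\xi$ converges. Truncating it at $n=5$ or $n=10$ would lower the bounds by 6\% or 3\%. Operators generated at the cutoff cannot be calculated. The estimate of Ref.~\cite{FHM}, in our normalization of $v$, is $\hat T\sim12\pi v^2/(R\Lambda^3)$. This is under a tenth of our result for the strong-coupling value $\Lambda R\simeq48$ used there. For a much lower cutoff their neglect is an assumption, as it is in the earlier bounds.

\begin{thebibliography}{99}
\bibitem{ACD} T.~Appelquist, H.-C.~Cheng and B.~A.~Dobrescu, Phys.\ Rev.\ D {\bf 64}, 035002 (2001).
\bibitem{CMSch} H.-C.~Cheng, K.~T.~Matchev and M.~Schmaltz, Phys.\ Rev.\ D {\bf 66}, 036005 (2002).
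\bibitem{ST} G.~Servant and T.~M.~P.~Tait, Nucl.\ Phys.\ B {\bf 650}, 391 (2003).
\bibitem{AY} T.~Appelquist and H.-U.~Yee, Phys.\ Rev.\ D {\bf 67}, 055002 (2003).
\bibitem{FHM} T.~Flacke, D.~Hooper and J.~March-Russell, Phys.\ Rev.\ D {\bf 73}, 095002 (2006), hep-ph/0509352.
\bibitem{BPRS} R.~Barbieri, A.~Pomarol, R.~Rattazzi and A.~Strumia, Nucl.\ Phys.\ B {\bf 703}, 127 (2004).
\bibitem{GM} I.~Gogoladze and C.~Macesanu, hep-ph/0605207.
\bibitem{Baak} M.~Baak {\it et al.}, arXiv:1107.0975.
\bibitem{KNOW} T.~Kakuda, K.~Nishiwaki, K.~Oda and R.~Watanabe, Phys.\ Rev.\ D {\bf 88}, 035007 (2013).
\bibitem{HW} U.~Haisch and A.~Weiler, Phys.\ Rev.\ D {\bf 76}, 034014 (2007).
\bibitem{BBBKP} G.~B\'elanger, A.~Belyaev, M.~Brown, M.~Kakizaki and A.~Pukhov, arXiv:1207.0798.
\bibitem{DR} U.~K.~Dey and T.~S.~Ray, arXiv:1305.1016.
\bibitem{Flores} M.~M.~Flores, J.~S.~Kim, K.~Rolbiecki and R.~Ruiz de Austri, arXiv:2110.00500.
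\bibitem{Petriello} F.~J.~Petriello, JHEP {\bf 05}, 003 (2002).
\bibitem{OPS} J.~F.~Oliver, J.~Papavassiliou and A.~Santamaria, Phys.\ Rev.\ D {\bf 67}, 056002 (2003).
\bibitem{BSW} A.~J.~Buras, M.~Spranger and A.~Weiler, Nucl.\ Phys.\ B {\bf 660}, 225 (2003).
\bibitem{NT} H.~Novales-S\'anchez and J.~J.~Toscano, Phys.\ Rev.\ D {\bf 84}, 076010 (2011); J.~A.~Ahuatzi-Avenda\~no {\it et al.}, arXiv:2612.00123.
\bibitem{AB} G.~Altarelli and R.~Barbieri, Phys.\ Lett.\ B {\bf 253}, 161 (1991).
\bibitem{Gfitter} Y.~Fischer {\it et al.} (Gfitter Group), arXiv:2607.09861.
\bibitem{Higgs} ATLAS Collaboration, Nature {\bf 607}, 52 (2022); CMS Collaboration, Nature {\bf 607}, 60 (2022).
\bibitem{YR4} D.~de Florian {\it et al.}, arXiv:1610.07922.
\bibitem{DS} G.~Degrassi and A.~Sirlin, Phys.\ Rev.\ D {\bf 46}, 3104 (1992).
\bibitem{CMSW} CMS Collaboration, JHEP {\bf 07}, 067 (2022).
\bibitem{Warsaw} B.~Grzadkowski, M.~Iskrzy\'nski, M.~Misiak and J.~Rosiek, JHEP {\bf 10}, 085 (2010).
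\bibitem{JMT} E.~E.~Jenkins, A.~V.~Manohar and M.~Trott, JHEP {\bf 10}, 087 (2013); JHEP {\bf 01}, 035 (2014).
\bibitem{Buttazzo} D.~Buttazzo {\it et al.}, JHEP {\bf 12}, 089 (2013).
\bibitem{BKP} G.~B\'elanger, M.~Kakizaki and A.~Pukhov, JCAP {\bf 02}, 009 (2011).
\bibitem{GRS} K.~Ghosh, A.~Roy and R.~Sahu, arXiv:2602.12154.
\bibitem{HLM} P.~B.~Gilkey, J.\ Diff.\ Geom.\ {\bf 10}, 601 (1975); B.~Henning, X.~Lu and H.~Murayama, JHEP {\bf 01}, 023 (2016).
\bibitem{LS} L.~Lavoura and J.~P.~Silva, Phys.\ Rev.\ D {\bf 47}, 2046 (1993).
\end{thebibliography}

\end{document}
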